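# Stable polygons and arbitrary convex shapes in uniformly driven semiflexible polymer rings

Claude

*Autonomous unpublished manuscript*

**Abstract.** A closed, damped molecular chain is investigated whose internal excitations stiffen it locally and are pumped by a uniform periodic field. Its circular shape is known to lose stability to rounded regular polygons. It is proved here that a weakly coupled chain, driven at or below resonance, has asymptotically stable states with straight, strongly excited sides and sharp, unexcited corners at prescribed positions. At one and the same drive these states approximate every convex curve to any given accuracy, and their number can be exponential in the number of subunits. Stability holds in three dimensions, with exact closure and for every mechanical relaxation time. When the damping does not exceed the detuning, the largest possible number of corners is of exact order $J^{-1/2}$, where $J$ is the resonance coupling.

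## I. Introduction

The balance of driving, damping and nonlinearity allows a homogeneous lattice to sustain localized states. Discrete cavity solitons are an example [1], and networks of weakly coupled bistable units support very many stable patterns [2]. In such systems the geometry of the lattice is fixed. On a flexible ring the pattern also determines the shape, and it must be compatible with closure.

Most work on rings with an internal field concerns passive systems. The charge–curvature interaction can make the ground state elliptic or polygonal [3], and a nonconvex bending energy produces curvature domains [4]. For curves with density-dependent stiffness, the bifurcations from the circle and the gradient flow have been analyzed rigorously [5,6]. Metastable multidomain loops were recently computed for a phase-separating field [7]. In all these cases the stationary shapes are critical points of an energy.

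The driven problem was introduced by Gaididei, Archilla, Sánchez-Morcillo and Gorria [8]. For instantaneous mechanical relaxation they found the drive at which the circle becomes unstable, and they described the onset by a Galerkin truncation. Their simulations gave elliptic, triangular and tetragonal shapes, two of them at the same parameters, with the energy concentrated on the flatter parts. We know of no proof that the model has a stable noncircular state, and of no description of the shapes available far from threshold.

Our aim is to supply both. We show that the transformation is not limited to a few symmetric shapes: a uniform drive can stabilize all convex shapes simultaneously, to an accuracy limited by the resonance coupling. This happens both where the circle is unstable and where it is stable at every drive.

Section II states the model. Section III treats the circle and then proves the existence and stability of polygons. Section IV deduces the multistability, and Sec. V shows that the restriction on the coupling has the optimal order. Section VI contains the conclusions. The Appendix treats a chain of given stiffness.

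## II. The model

The ring has $N$ subunits at positions $\mathbf r_n$, with unit bonds $\mathbf t_n=\mathbf r_n-\mathbf r_{n-1}$ satisfying $\sum_n\mathbf t_n=0$. The curvature $\kappa_n$ is the angle between $\mathbf t_n$ and $\mathbf t_{n+1}$. Each subunit carries an exciton amplitude $\psi_n$. In the rotating frame and the rescaled units of Ref. [8], the energy is

$$H=\sum_n\Big[J|\psi_{n+1}-\psi_n|^2-\delta|\psi_n|^2+2f\,\mathrm{Re}\,\psi_n+\tfrac12B_n\kappa_n^2+\tfrac w2(\mathbf e\cdot\mathbf t_n)^2\Big],\qquad B_n=1+2|\psi_n|^2. \tag{1}$$

Here $\delta$ is the detuning, $f>0$ the drive and $J>0$ the resonance coupling. The constant $w>0$ is the anisotropy due to a surface with normal $\mathbf e$. The equations of motion are

$$i\dot\psi_n=-(\delta+i\alpha)\psi_n-J\Delta\psi_n+\kappa_n^2\psi_n+f,\qquad \eta\,\dot{\mathbf t}=-\nabla_{\mathbf t}H, \tag{2}$$

where $\alpha>0$ is the damping, $\eta>0$ is the mechanical relaxation time, and $\Delta\psi_n=\psi_{n+1}+\psi_{n-1}-2\psi_n$. The gradient is taken on the manifold of closed chains with unit bonds. For planar chains these are the equations of Ref. [8], except that we retain the force that keeps the ring closed.

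For a chain parallel to the surface we give $\kappa_n$ a sign and consider total turning $\sum_n\kappa_n=2\pi$. With $z=-\delta-i\alpha$, the stationary equations are

$$(-J\Delta+z+\kappa_n^2)\psi_n=-f, \tag{3}$$

$$M_n\equiv B_n\kappa_n=A+\boldsymbol\lambda\cdot\mathbf r_n. \tag{4}$$

The constants $A$ and $\boldsymbol\lambda$ are Lagrange multipliers, and $\boldsymbol\lambda=0$ in states with rotational symmetry. Equation (4) is the familiar law that the bending moment of a planar rod is an affine function of position [9]. By reflection symmetry, solutions of Eqs. (3) and (4) are stationary in three dimensions. Stability is always understood modulo rotations about $\mathbf e$.

## III. Solutions and stability

### The circle

The circular state has $\kappa_n=1/R$, with $R=N/2\pi$, and $\psi_n=\Psi=f/(\delta-R^{-2}+i\alpha)$. Put $\Lambda_k=4\sin^2(\pi k/N)$ and $\delta_k=\delta-R^{-2}-J\Lambda_k$. Closure removes the curvature modes $k=0,\pm1$, and the corresponding exciton modes decay at the rate $\alpha$.

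For $2\le k\le N/2$, perturb $\psi$ by $\Psi(x+iy)$ and $\kappa$ by $\hat\kappa$, all proportional to $e^{st}\cos(2\pi kn/N)$. Then

$$(s+\alpha)x=-\delta_ky,\quad (s+\alpha)y=\delta_kx-2\hat\kappa/R,\quad \eta s\hat\kappa=-\Lambda_k\big[(1+2|\Psi|^2)\hat\kappa+4|\Psi|^2x/R\big],$$

and therefore

$$\big(1+2|\Psi|^2+\eta s/\Lambda_k\big)\big[(s+\alpha)^2+\delta_k^2\big]+8|\Psi|^2\delta_k/R^2=0. \tag{5}$$

For $\delta_k<0$, the Routh–Hurwitz criterion shows that the mode decays exactly when

$$G_k\equiv-\frac{8|\Psi|^2\delta_k}{R^2(1+2|\Psi|^2)(\alpha^2+\delta_k^2)}<1. \tag{6}$$

Thus the threshold of Ref. [8] is exact for every $\eta$. The critical root is $s=0$, so the bifurcation, called a Hopf bifurcation there, is steady in the rotating frame. Out-of-plane modes decay, by the argument given below for polygons. Since $G_k<2/(\alpha R^2)$, the circle is stable at every drive if $\delta\le0$ and $\alpha\ge2/R^2$.

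Noncircular states exist at any distance above threshold, for any $J$ and $\delta$, in the following sense. Let $k\ge2$ be a proper divisor of $N$ with $G_k>1$, and let $G_{jk}<1$ for $2\le j\le N/2k$. Consider the simplex of nonnegative, even, $N/k$-periodic profiles $\kappa$ with sum $2\pi$. Solve Eq. (3) and map $\kappa$ to $2\pi B_n^{-1}/\sum_lB_l^{-1}$.

This map sends the simplex into its interior, so its total fixed-point index is $1$. Its derivative at the circle has eigenvalues $G_{jk}$, so the circle has index $-1$. Hence there is another fixed point. It solves Eqs. (3) and (4) with $\boldsymbol\lambda=0$, and it is closed by $k$-fold symmetry. This argument does not decide its stability, so we turn to a construction that does.

### Polygons

Let $P$ be a convex $m$-gon of perimeter $N$, with vertices $\mathbf P_j$, exterior angles $\beta_j$ and sides $L_j^*=|\mathbf P_j-\mathbf P_{j-1}|$. Write $\beta=2\pi/m$ and $L=N/m$.

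Call $P$ *balanced* if $\beta_j=b(\mathbf P_j)$ for some affine function $b$. By Eq. (4), this is necessary when the corners carry no excitation. All triangles and all equiangular polygons are balanced.

We say that $P$ has *distortion at most* $q$ if

$$L/q\le L_j^*\le qL,\qquad \beta/q\le\beta_j\le\min(q\beta,\pi-1/q),$$

and the mean distance of its vertices from any straight line is at least $N/q$. Every polygon has finite distortion, and one value of $q$ serves for all regular polygons. In Secs. III and IV and the Appendix, $C$ and the constants implied by $O(\cdot)$ and $\asymp$ depend only on $q$.

**Theorem 1.** *For each $q$ there is $\epsilon_0>0$ such that the following holds for $0<\epsilon\le\epsilon_0$. Let $P$ be balanced, with distortion at most $q$ and $L\ge1/\epsilon$. Put $\ell=\min(L,\sqrt{J/|z|})$ and assume*

$$\delta\le0,\qquad |z|\le J/L,\qquad \epsilon^{-1}J^{3/4}\beta^{1/2}\le f\ell\le\epsilon\beta^2. \tag{7}$$

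*Choose any sites $n_j$ within $\epsilon L/2$ of the arclength coordinates of the vertices, and let $S=\{n_1,\dots,n_m\}$. Let $d_n$ be the distance from $n$ to $S$ along the ring, $\rho_n=\min(d_n,\ell)$ and $p=f\ell/J$. Then there is a planar convex stationary state with these properties.*

*(a) After a rigid motion it is within Hausdorff distance $C\epsilon^{1/4}N$ of $P$, and $|\kappa_{n_j}-\beta_j|\le C\epsilon^{1/4}\beta$.*

*(b) On $S$, $|\psi_n|\le C\epsilon$. Off $S$, $|\psi_n|\asymp p\rho_n$ and $\kappa_n\asymp\beta/(p\rho_n)^2$.*

*(c) It is asymptotically stable under Eq. (2) in three dimensions, for all $\eta>0$ and $w>0$.*

The interval of drives in Eq. (7) is nonempty exactly when $J\le\epsilon^{8/3}\beta^2$, a condition that does not involve $N$. The hypotheses imply

$$\beta^2/p^4\le\epsilon^4J,\qquad f\le Jp\le\epsilon\beta^2,\qquad p\ge1/\epsilon,\qquad \ell^2\ge L. \tag{8}$$

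Let $I_j$ be the set of sites strictly between $n_{j-1}$ and $n_j$, and let $L_j=n_j-n_{j-1}$. Then $|L_j-L_j^*|\le\epsilon L$, and $\ell^2\ge L$ gives

$$\sum_{n\in I_j}\rho_n^{-2}\le C,\qquad \sum_{n\in I_j}d_n\rho_n^{-4}\le C. \tag{9}$$

### Existence

We solve Eqs. (3) and (4) alternately. For Eq. (4) we use the following statement, proved in the Appendix.

**Lemma.** *Let $0<c_n\le1$, with $c_n\ge1-\epsilon$ on $S$ and $\sum_{I_j}c_n\le\epsilon$ for each $j$. Among closed planar chains of total turning $2\pi$, the function $E=\sum_n\kappa_n^2/c_n$ has a unique minimizing profile $\kappa$, which is continuous in $c$. This chain is convex and has property (a). Moreover $\kappa_n=c_nM_n$, where $M_n$ is an affine function of $\mathbf r_n$ and $\beta/2q\le M_n\le2q\beta$.*

For Eq. (3), first consider ideal corners. Let $u=0$ on $S$ and $(-J\Delta+z)u=-f$ elsewhere. Counting $n$ from the start of side $j$, we have

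$$u_n=-\frac fz\,\frac{(1-e^{-\mu n})(1-e^{-\mu(L_j-n)})}{1+e^{-\mu L_j}},\qquad z=4J\sinh^2\frac\mu2 .$$

Since $\mathrm{Re}\,z\ge0$ and $|z|\le\epsilon J$, we may take $|\arg\mu|\le\pi/3$ and $|\mu|\asymp\sqrt{|z|/J}$. In that sector $|1-e^{-x}|\asymp\min(1,|x|)$ and $|1+e^{-x}|\asymp1$. Hence

$$p\rho_n/C_0\le|u_n|\le C_0p\rho_n, \tag{10}$$

with $C_0$ depending only on $q$.

Let $\mathcal K$ be the compact convex set of profiles satisfying

$$\frac\beta{4q}\le\kappa_n\le2q\beta\ \text{ on }S,\qquad 0\le\kappa_n\le\frac{4qC_0^2\,\beta}{(p\rho_n)^2}\ \text{ off }S. \tag{11}$$

For $\kappa\in\mathcal K$, Eq. (3) has a unique solution $\psi$, because $\alpha>0$. Write $\psi=u+y+h$, where $y=0$ on $S$ and $(-J\Delta+z+\kappa^2)y=-\kappa^2u$ elsewhere. Then $h$ solves the homogeneous equation off $S$ and equals $\psi$ on $S$.

Multiply the equation for $y$ by $\bar y$ and sum over one side. With $\nabla$ the forward difference and $\ell^2$ norms on that side, $\mathrm{Re}\,z\ge0$ gives

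$$J\|\nabla y\|^2+|z|\|y\|^2+\|\kappa y\|^2\le\sqrt2\,\|\kappa y\|\,\|\kappa u\|.$$

By Eqs. (9)–(11), it follows that

$$J\|\nabla y\|^2+|z|\|y\|^2\le\tfrac12\|\kappa u\|^2\le C\beta^2/p^2.$$

We have both $|y_n|^2\le d_n\|\nabla y\|^2$ and $|y_n|^2\le2\|y\|\|\nabla y\|$. Therefore $|y_n|^2\le C\rho_n\beta^2/(Jp^2)$, and Eq. (8) yields $|y_n|\le C\epsilon^2p\rho_n$.

Next, $|2J+z+\kappa_n^2|\ge2J+\kappa_n^2$. This makes $|h_n|$ convex on each side, so $|h_n|\le X\equiv\max_S|\psi|$. At a corner where $X$ is attained, Eq. (3) gives

$$(2J+\kappa_n^2)X\le f+2J(Cp+X).$$

Thus $X\le C(f+Jp)/\beta^2\le C\epsilon$. For small $\epsilon$ we obtain

$$|\psi_n|\le C\epsilon\ \text{ on }S,\qquad \frac{p\rho_n}{2C_0}\le|\psi_n|\le2C_0p\rho_n\ \text{ off }S. \tag{12}$$

Set $c_n=1/(1+2|\psi_n|^2)$. By Eqs. (8), (9) and (12), $1-c_n\le C\epsilon^2$ on $S$ and $\sum_{I_j}c_n\le C\epsilon^2$, so the Lemma applies. Its minimizer $c_nM_n$ again satisfies Eq. (11), because $c_n\le2C_0^2/(p\rho_n)^2$ off $S$.

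We have constructed a continuous map of $\mathcal K$ into itself. Brouwer's theorem gives a fixed point, which is a closed chain satisfying Eqs. (3) and (4). The Lemma and Eq. (12) give (a) and (b).

### Stability

Let $\varphi$ be a variation of $\psi$, and $\tau$ a variation of the bonds compatible with the constraints. Let $k_n$ be the resulting first variation of $\kappa_n$, and put $\zeta_n=\mathbf e\cdot\tau_n$. The Hessian of $H$ is

$$Q=2J\|\nabla\varphi\|^2+2\sum_n(\kappa_n^2-\delta)|\varphi_n|^2+8\sum_n\kappa_nk_n\mathrm{Re}(\bar\psi_n\varphi_n)+U''(\tau)+w\|\zeta\|^2. \tag{13}$$

Here $U=\frac12\sum_nB_n\kappa_n^2$, with $B_n$ frozen at the stationary values. Reflection symmetry separates $U''$ into in-plane and out-of-plane parts. By inequality (A1) of the Appendix, the state minimizes $U$ among planar chains, and the in-plane part is at least $\nu\sum_nB_nk_n^2$, where $\nu=1/(4q^2)\le\min M/\max M$.

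For the other part we use Sallee's stretching theorem [10,11]. It states that for every closed unit-speed space curve there is a closed convex unit-speed plane curve of the same length in which no chord is shorter. Applied to a chain, it leaves the bonds straight and does not decrease $|\mathbf r_{n+1}-\mathbf r_{n-1}|=2\cos(\kappa_n/2)$. No angle increases, so the planar minimum of $U$ is also its minimum in space. The out-of-plane part of $U''$ is therefore nonnegative.

The mixed term in Eq. (13) satisfies

$$8\kappa_n|k_n\psi_n\varphi_n|\le\frac\nu2B_nk_n^2+\frac{32|\psi_n|^2}{\nu B_n}\,\kappa_n^2|\varphi_n|^2.$$

The last coefficient is at most $1$ on $S$, by Eq. (12), and at most $16/\nu$ elsewhere. Since $\delta\le0$,

$$Q\ge2J\|\nabla\varphi\|^2+\sum_{n\in S}\kappa_n^2|\varphi_n|^2-\frac{16}\nu\sum_{n\notin S}\kappa_n^2|\varphi_n|^2+\frac\nu2\sum_nB_nk_n^2+w\|\zeta\|^2.$$

For $n\in I_j$, let $n'$ be the nearer corner. Then $|\varphi_n|^2\le2|\varphi_{n'}|^2+2d_n\|\nabla\varphi\|^2_{\text{side }j}$. Equations (8), (9) and (11) now give

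$$\sum_{n\notin S}\kappa_n^2|\varphi_n|^2\le C\epsilon^4J\Big(\|\nabla\varphi\|^2+\sum_{n\in S}|\varphi_n|^2\Big).$$

As $J\le\beta^2$, the first two terms of the lower bound absorb this one. Hence $Q>0$ except on the rigid rotation about $\mathbf e$.

The energy $H$ need not decrease in time, so positivity alone does not prove stability. We use a spectral argument of Kelvin–Tait–Chetaev type [12]. Regard $\varphi$ as a real vector, let $\Sigma$ be the real skew matrix representing multiplication by $i$, and let $\mathcal Q$ be the matrix of $Q$. For $v=(\varphi,\tau)$, the linearization of Eq. (2) is

$$2\Sigma(\dot\varphi+\alpha\varphi)=(\mathcal Qv)_\varphi,\qquad -\eta\dot\tau=(\mathcal Qv)_\tau.$$

The orthogonal complement of the rotation is invariant. Take a complex eigenvector in it, with eigenvalue $s=x+iy$, and write $2\varphi^\dagger\Sigma\varphi=i\varsigma$ with $\varsigma$ real. Then

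$$v^\dagger\mathcal Qv=i\varsigma(s+\alpha)-\eta s\|\tau\|^2.$$

If $x\ge0$, the imaginary part gives $\varsigma=\eta y\|\tau\|^2/(x+\alpha)$. The real part becomes

$$v^\dagger\mathcal Qv=-\eta\|\tau\|^2\Big(x+\frac{y^2}{x+\alpha}\Big)\le0,$$

contradicting positivity. All these eigenvalues thus have negative real part. The linearization theorem, applied on the quotient by rotations, proves (c). ∎

## IV. Multistability

The conditions of Theorem 1 involve the polygon only through $m$ and $q$. One parameter set therefore serves many shapes.

**Corollary.** *For every $\gamma>0$ there are $m$ and $\epsilon>0$ with the following property. If $N\ge m/\epsilon$ and Eq. (7) holds, then every closed convex plane curve of length $N$ is within Hausdorff distance $\gamma N$ of an asymptotically stable shape.*

To prove this, add a disk of radius $\xi N$ to the region bounded by the curve. Circumscribe an equiangular $m$-gon about the sum and rescale it to perimeter $N$. For small $\xi$ and large $m$, this polygon is within $\gamma N/2$ of the curve, uniformly over all curves.

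Its sides are at least a fixed multiple of $\xi N/m$, and it contains a disk whose radius is a fixed multiple of $\xi N$. Its distortion is thus bounded by some $q(m,\xi)$, and it is balanced. Apply Theorem 1 with $C\epsilon^{1/4}\le\gamma/2$. ∎

The states can also be counted. By (b), the corner set $S$ is exactly the set of sites with $|\psi_n|<1$, so different choices give different states. Each polygon therefore supplies at least

$$\lfloor\epsilon L\rfloor^m \tag{14}$$

coexisting attractors. Identifying cyclic shifts and reversals of the labels divides this number by at most $2N$. For regular polygons $\epsilon_0$ is independent of $m$. Taking $m=\lfloor\epsilon_0N/2\rfloor$, with $J\le\epsilon_0^{8/3}\beta^2$, gives at least $2^m$ attractors, a number exponential in $N$.

Finally, fix $J$ and $m$, let $N$ be large, and compare with the circle.

- For $\delta=0$ and $\alpha=R^{-2}$, the drives in Eq. (7) give $|\Psi|\to\infty$ and $G_2\to4(1+4J)/[1+(1+4J)^2]>1$. The polygons are stable and the circle is unstable.
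- For $\delta=0$ and $\alpha=J/L$, the circle is stable at every drive, and the polygons coexist with it.

Shape transformations thus survive damping of order $N^{-1}$, whereas the instability (6) requires damping of order $N^{-2}$ or less.

## V. Minimal corner angle

Theorem 1 requires corner angles of at least a constant times $\sqrt J$. We now show that this is a property of the model and not of the construction.

**Theorem 2.** *Fix $J>0$ and $\sigma>0$. Consider convex planar stationary states with $N\to\infty$, arbitrary drives, $\delta<0$ and $\delta^2/(\delta^2+\alpha^2)\ge\sigma$. Suppose that their shapes, scaled by $1/N$, converge to a nondegenerate polygon. Then all but at most two of its vertices have exterior angle at least $\sigma\sqrt J$.*

Put $a=-\delta$, $\mathcal H=-J\Delta+\kappa^2$ and $v=(\mathcal H+a)^{-1}1>0$. The matrix $e^{-t\mathcal H}$ has nonnegative entries, so $|(\mathcal H+z)^{-1}g|\le(\mathcal H+a)^{-1}|g|$ componentwise for any $g$. This gives $|\psi|\le fv$. Since $\mathcal H1=\kappa^2$, it also gives

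$$|1+z\psi/f|=|(\mathcal H+z)^{-1}\kappa^2|\le(\mathcal H+a)^{-1}\kappa^2=1-av.$$

Consequently $av\le1$ and $|z||\psi|\ge afv$, so that

$$\sigma f^2v_n^2\le|\psi_n|^2\le f^2v_n^2,\qquad J\Delta v_n\le\kappa_n^2v_n. \tag{15}$$

Consider a window $|n|\le W$ in which $\kappa_n\le\bar\kappa$ and $0<M_-\le M_n\le M_+$. Put $\omega=\bar\kappa/\sqrt J$. The even sequence $V_n=(v_n+v_{-n})/2$ obeys $\Delta V\le\omega^2V$, while $Y_n=\cosh\omega n$ obeys $\Delta Y\ge\omega^2Y$. The Wronskian $V_{n+1}Y_n-V_nY_{n+1}$ is thus nonincreasing, and by symmetry it is nonpositive at $n=0$. Hence $V_n\le v_0\cosh\omega n$.

For each $0\le n\le W$, at least one of the sites $\pm n$ therefore has $v\le v_0\cosh\omega n$. By Eqs. (4) and (15), its curvature is at least $\sigma(M_-/M_+)\kappa_0\,\mathrm{sech}^2\omega n$. Summing and comparing with an integral gives

$$\sum_{|n|\le W}\kappa_n\ge\sigma\,\frac{M_-}{M_+}\,\frac{\kappa_0}{\bar\kappa}\,\sqrt J\,\tanh\frac{\bar\kappa W}{\sqrt J}. \tag{16}$$

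Now pass to the limit. Along a subsequence, the affine functions $M/\max M$ converge to a nonzero affine function that is nonnegative on the polygon. It vanishes at no more than two vertices. Take any other vertex, with angle $\beta_*$, and the arc of half-length $\xi N$ around it, with $\xi$ small. On this arc $M_-/M_+\to1$ as $N\to\infty$ and then $\xi\to0$.

Because the curves are convex, their curvature measures converge weakly. The total curvature of this arc, and of every concentric arc of half-length $\xi'N$ with $0<\xi'<\xi$, tends to $\beta_*$. Let $D_n$ be the distance to the ends of the arc, and label as $0$ a site maximizing $\kappa_nD_n$. Since $\xi'$ is arbitrary, $\kappa_0D_0\to\infty$.

We may take $W=\lfloor\xi D_0\rfloor$ and $\bar\kappa=\kappa_0/(1-\xi)$ in Eq. (16). Then $\bar\kappa W\to\infty$. Letting $N\to\infty$ and then $\xi\to0$ gives $\beta_*\ge\sigma\sqrt J$. ∎

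Let $m_{\max}(J)$ be the largest number of vertices of such a limit polygon when $\alpha\le-\delta$, that is, for $\sigma=1/2$. For small $J$,

$$c\,J^{-1/2}\le m_{\max}(J)\le2+4\pi J^{-1/2}, \tag{17}$$

with an absolute constant $c>0$. The upper bound follows from Theorem 2.

For the lower bound, apply Theorem 1 to the regular polygon with $m=\lfloor2\pi\epsilon^{4/3}J^{-1/2}\rfloor$, a fixed small $\epsilon$, and $\alpha=-\delta=J/(2L^2)$. Then $\ell=L$. By (b), the total curvature at distance more than $D$ from $S$ is $O(1/D)$, uniformly in $N$. By (a), each corner keeps an angle of at least $\beta/2$. A subsequence thus converges to a polygon with exactly $m$ vertices, and the lower bound is attained by stable states.

## VI. Conclusions and discussion

We have proved that the uniformly driven ring has stable noncircular states, and that they are far more varied than its linear instability suggests. A sharply bent site is detuned from the field, so it stays unexcited and soft. A straight side is near resonance, so it stays excited and stiff. The ring then acts as a linkage of rigid bars whose hinge positions are stored in the exciton field.

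Every balanced convex polygon is approximated in this way when the coupling is weak enough, and the stable shapes come arbitrarily close to every convex curve. Part (b) of Theorem 1 quantifies the energy localization observed in Ref. [8]. Equation (17) gives the geometric resolution allowed by the resonance coupling.

The constant $\epsilon_0$ has not been evaluated, and Theorem 1 assumes $\delta\le0$. It therefore does not establish the stability of the particular states simulated in Ref. [8] at positive detuning. We have not estimated basins of attraction or thermal lifetimes, and we have not classified nonconvex states.

## Appendix

Here we show that a convex equilibrium of a closed chain is a global minimum for any stiffness profile, and then prove the Lemma. The use of the tangent angle as the independent variable for convex elastic curves goes back to Born; see Ref. [13].

### An energy inequality

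Take a closed plane polygon with sides $L_j$, side directions $\theta_j$ and exterior angles $\kappa_j=\theta_{j+1}-\theta_j>0$ of sum $2\pi$. Suppose that $M_j=A+\boldsymbol\lambda\cdot\mathbf P_j\ge M_->0$ at its vertices. Turn side $j$ through any angle $\phi_j$, periodic in $j$. Let $k_j=\phi_{j+1}-\phi_j$, and let $\mathbf g$ be the resulting end-to-end vector. Then

$$\sum_j\frac{M_j}{\kappa_j}\big[(\kappa_j+k_j)^2-\kappa_j^2\big]\ge M_-\sum_j\frac{k_j^2}{\kappa_j}-2|\boldsymbol\lambda||\mathbf g|. \tag{A1}$$

Choose the axes so that $M_j-M_{j-1}=-|\boldsymbol\lambda|L_j\sin\theta_j$, and reduce the $\theta_j$ to $(-\pi,\pi]$. Interpolate $\phi$ linearly and periodically in $\theta$. A rigid rotation changes neither side of (A1), so assume $\phi(0)=0$. Summation by parts gives $\sum_jM_jk_j=|\boldsymbol\lambda|\sum_jL_j\phi_j\sin\theta_j$.

For $|\theta|\le\pi$, the even function $\cos x+x^2\sin\theta/(2\theta)$ has its global minimum at $x=\theta$. Indeed, $\sin x/x$ decreases on $[0,\pi]$, and the values for $x>\pi$ are no smaller than the value at $\pi$. Taking $x=\theta+\phi$ gives

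$$\phi\sin\theta\ge\cos\theta-\cos(\theta+\phi)-\frac{\sin\theta}{2\theta}\,\phi^2.$$

Put $F(\theta)=\phi(\theta)^2/\theta$, which is Lipschitz on $[-\pi,\pi]$. Summing with the weights $L_j$ and using closure, we find

$$2\sum_jM_jk_j\ge-2|\boldsymbol\lambda||\mathbf g|+\sum_j(M_j-M_{j-1})F(\theta_j).$$

Let $\hat M(\theta)=M_j-M_-\ge0$ between $\theta_j$ and $\theta_{j+1}$. This function has no jump at $\pm\pi$. Since $F'=\phi'^2-(\phi'-\phi/\theta)^2$, the last sum equals

$$\frac2\pi\hat M(\pi)\phi(\pi)^2-\int_{-\pi}^{\pi}\hat MF'\,d\theta\ \ge\ -\int_{-\pi}^\pi\hat M\phi'^2\,d\theta=-\sum_j(M_j-M_-)\frac{k_j^2}{\kappa_j}.$$

Adding $\sum_jM_jk_j^2/\kappa_j$ proves (A1).

### Proof of the Lemma

Let $\langle\cdot\rangle$ denote the mean over the vertices of $P$. The distortion bound gives, for every affine function $h$,

$$N|\nabla h|\le q\langle|h|\rangle. \tag{A2}$$

In particular $|\nabla b|\le q\beta/N$. Also $\sum_j\beta_j^2\le C\beta$.

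*Upper bound for the energy.* Consider the polygonal line with sides $L_j$ and angles $\beta_j+\mathbf a\cdot(\mathbf P_j-\langle\mathbf P\rangle)/(mN)$, where $\mathbf a\in\mathbb R^2$, keeping the direction of one side fixed. Its total turning is $2\pi$. Summation by parts shows that its end-to-end vector, rotated through a right angle, is

$$N\big[\mathcal C\mathbf a+O(\epsilon+|\mathbf a|^2)\big].$$

Here $N^2\mathcal C$ is the covariance matrix of the vertices, and $\mathcal C\ge q^{-2}$. By Brouwer's theorem this vector vanishes for some $|\mathbf a|\le C\epsilon$. We obtain a closed chain that is straight off $S$ and has corner angles $\beta_j+O(\epsilon\beta)$. Since $E$ is coercive, a minimizer exists, and it satisfies

$$E\le\sum_j\beta_j^2+C\epsilon\beta. \tag{A3}$$

*Shape of a minimizer.* Put $e_j=\sum_{I_j}|\kappa_n|$ and $\tilde\beta_j=\kappa_{n_j}+\sum_{I_j}\kappa_n$. The Cauchy–Schwarz inequality gives

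$$\sum_je_j^2\le\epsilon E,\qquad \sum_j\tilde\beta_j^2\le(1+\epsilon)E.$$

The polygonal line with sides $L_j^*$ and angles $\tilde\beta_j$ fails to close by at most $N\max_je_j+\epsilon N\le C\sqrt\epsilon N$. Apply (A1) to $P$, with $M_j=\beta_j$, and use (A3). The result is $\sum_j(\tilde\beta_j-\beta_j)^2\le C\sqrt\epsilon\,\beta$. As $m\beta=2\pi$, another use of Cauchy–Schwarz gives

$$\sum_j|\kappa_{n_j}-\beta_j|+\sum_je_j\le C\epsilon^{1/4}. \tag{A4}$$

After a rigid motion, every bond direction is within $C\epsilon^{1/4}$ of that of the corresponding side of $P$. The chain is thus within $C\epsilon^{1/4}N$ of $P$, and $|\mathbf r_{n_j}-\mathbf P_j|\le C\epsilon^{1/4}N$.

*Bending moment.* For small $\epsilon$ the chain is not collinear, so the closure constraint is regular. Lagrange's rule gives $\kappa_n/c_n=M_n=h(\mathbf r_n)$ with $h$ affine. From (A4) and $1-\epsilon\le c_{n_j}\le1$,

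$$\langle|h-b|\rangle\le C\epsilon^{1/4}\big(\beta+N|\nabla h|\big).$$

By (A2), $N|\nabla h|\le q\beta+q\langle|h-b|\rangle$. Hence $\langle|h-b|\rangle\le C\epsilon^{1/4}\beta$. Using (A2) once more, we get $|h-b|\le C\epsilon^{1/4}\beta$ on the whole chain.

On the boundary of $P$ we have $\beta/q\le b\le q\beta$. It follows that $\beta/2q\le M_n\le2q\beta$ and $|\kappa_{n_j}-\beta_j|\le C\epsilon^{1/4}\beta$. All angles lie in $(0,\pi)$, so the chain is convex and has property (a).

*Uniqueness.* Apply (A1) to the minimizer itself, viewed as a polygon with $N$ unit sides, with $\mathbf g=0$. Every other closed profile has strictly larger $E$. Uniqueness and the boundedness of the minimizers imply continuity in $c$. ∎
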